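\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\per}{per}
\newcommand{\cL}{\mathcal L}

\title{Every real number above the repetition threshold\\ is a critical exponent, over every alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $k\ge2$ and every real $\alpha\ge\RT(k)$, where $\RT(k)$ is Dejean's repetition threshold, there is an infinite word over $k$ letters with critical exponent $\alpha$. This answers a question of Krieger and Shallit and proves a conjecture of Currie and Rampersad, previously known for $k=2$ and $k=3$. We also show that the word can be chosen uniformly recurrent for every $k\ge3$, except possibly for the eight even values $12\le k\le26$. For $k=2$, the finite critical exponents of uniformly recurrent words form the set $\{2\}\cup[7/3,\infty)$.
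\end{abstract}

\section{Introduction}

An integer $p\ge1$ is a \emph{period} of a nonempty finite word $f$ if any two letters of $f$ at distance $p$ are equal. Write $\per(f)$ for the least period, and $\exp(f)=|f|/\per(f)$ for the \emph{exponent}. The \emph{critical exponent} of a finite or infinite word $w$ is
\[
E(w)=\sup\{\exp(f): f\text{ is a nonempty finite factor of }w\}.
\]
The word $w$ is \emph{$\alpha$-free} if all these exponents are less than $\alpha$. Infinite words are right-infinite unless stated otherwise. An infinite word is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors.

The \emph{repetition threshold} $\RT(k)$ is the least critical exponent of an infinite word over $k$ letters. By Dejean's conjecture \cite{Dej}, whose proof was completed in \cite{Car,CR11,Rao},
\[
\RT(2)=2,\qquad \RT(3)=7/4,\qquad \RT(4)=7/5,\qquad \RT(k)=k/(k-1)\quad(k\ge5).
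\]

\subsection*{Previous results}

Krieger and Shallit \cite{KrS} proved that every real $\alpha>1$ is a critical exponent over some alphabet depending on $\alpha$. They asked whether $k$ letters suffice whenever $\alpha$-powers are avoidable over $k$ letters. Over two letters, Shur \cite{Shur} treated $\alpha>7/3$, Currie, Rampersad and Shallit \cite{CRS} treated a dense subset of $(2,7/3]$, and Currie and Rampersad \cite{CR08} obtained every $\alpha>2$. The last paper conjectures that, for every $k$, every $\alpha>\RT(k)$ occurs over $k$ letters. Vaslet \cite{Vas} proved this for $k=3$. To our knowledge the conjecture has remained open for every $k\ge4$.

\subsection*{New results}

We prove the conjecture in full.

\begin{theorem}\label{main}
For every $k\ge2$ and every real $\alpha\ge\RT(k)$, there is an infinite word on exactly $k$ letters with critical exponent $\alpha$. If $\alpha>\RT(k)$, there are continuum many such words that are $\alpha$-free.
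\end{theorem}

Theorem~\ref{main} follows from a general principle: the critical exponent of a uniformly recurrent word can be raised to any prescribed value without changing its short factors.

\begin{theorem}\label{relative}
Let $x$ be a uniformly recurrent word, let $\alpha>E(x)$ be real, and let $\ell\ge1$. There are continuum many $\alpha$-free infinite words that have critical exponent $\alpha$ and the same factors of length $\ell$ as $x$.
\end{theorem}

The words so obtained need not be recurrent. Our second construction gives uniformly recurrent words. Call $\rho>1$ \emph{exponential for the alphabet $A$} if the number of words $f\in A^n$ with $E(f)\le\rho$ grows exponentially with $n$.

\begin{theorem}\label{ur}
If $\rho$ is exponential for $A$, then every real $\alpha>\rho$ is the critical exponent of an $\alpha$-free uniformly recurrent word over $A$.
\end{theorem}

\begin{corollary}\label{spectrum}
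The set of finite critical exponents of uniformly recurrent words over $k$ letters is
\begin{itemize}
\item $\{2\}\cup[7/3,\infty)$ if $k=2$;
\item $[\RT(k),\infty)$ if $k\ge3$ and $k\notin\{12,14,16,18,20,22,24,26\}$.
\end{itemize}
\end{corollary}

The gap $(2,7/3)$ in the binary case is known \cite{Shur,KaS}. The eight excluded values are those for which exponential growth at the threshold is left open in \cite{CMR}. They concern only uniform recurrence; Theorem~\ref{main} has no exceptions.

The idea of tuning an exponent by deleting a prefix of a high power, at infinitely many scales, comes from \cite{CR08}. There it depends on special properties of the Thue--Morse morphism. We replace these by uniform recurrence and a discrete intermediate value argument. For Theorem~\ref{ur} we use the familiar method of transferring repetition bounds through a synchronizing uniform morphism (see \cite{Och}). Such morphisms are usually found by computer; we derive their existence from exponential growth alone. In a related direction, Tunev \cite{Tun} uses regularly branching trees of words of critical exponent $\RT(k)$ to obtain such words whose long factors have exponents close to $1$.

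\subsection*{Notation and elementary facts}

Alphabets are finite. Positions start at $0$, and $w[i,j)$ is the factor of $w$ occupying positions $i,\dots,i+(j-i-1)$. Spaces of infinite words carry the product topology. A morphism is \emph{uniform} if the images of all letters have the same positive length.

If $f'$ is a nonempty factor of $f$, then $\per(f')\le\per(f)$, so
\begin{equation}\label{trim}
\exp(f')\ge\frac{|f'|}{|f|}\exp(f).
\end{equation}
We also use three standard facts.
\begin{enumerate}
\item[(F1)] The sets $\{w:E(w)\le c\}$ are closed. Hence $E$ attains its minimum on every nonempty compact set of infinite words.
\item[(F2)] For every infinite word $w$, there is a uniformly recurrent word all of whose factors occur in $w$.
\item[(F3)] A uniform morphism $g$ preserves uniform recurrence, and $\exp(g(f))\ge\exp(f)$.
\end{enumerate}

\section{Proof of the conjecture}

Fix $x,\alpha,\ell$ as in Theorem~\ref{relative}. Call an infinite word $w$ \emph{admissible} if $w=ux$ for a finite word $u$, if $E(w)<\alpha$, and if $w$ has the same factors of length $\ell$ as $x$. In particular, $x$ is admissible.

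\begin{lemma}\label{step}
Let $w$ be admissible, $n\ge1$ and $\beta<\alpha$. There is an admissible word $w'$ with $w'[0,n)=w[0,n)$ and $E(w')>\beta$.
\end{lemma}

\begin{proof}
Write $w=ux$. Increasing $\beta$, we may assume $E(x)\le E(w)<\beta<\alpha$. Fix $\gamma$ with $\beta<\gamma<\alpha$. Choose, in this order:
\begin{itemize}
\item a prefix $z$ of $x$ with $|z|\ge\max(n,\ell)$ and $(1+|u|/|z|)\,E(x)<\beta$;
\item an integer $R\ge|z|$ such that every factor of $x$ of length $R$ contains $z$;
\item an integer $N>|u|+R$ with $\gamma\,(1-(|u|+R)/N)>\beta$;
\item an integer $p\ge1$ with $x[p,p+N)=x[0,N)$.
\end{itemize}
The integers $R$ and $p$ exist by uniform recurrence. Put
\[
r=x[0,p),\qquad m=\lceil\alpha\rceil,\qquad y=r^m x.
\]
The word $x[0,p+N)$ has period $p$, so it is a prefix of $rrr\cdots$. Hence so is $y[0,mp+p+N)$. A factor of $y$ of length $N$ starting at $i<mp$ therefore also occurs in $x$, at position $i\bmod p$. It follows that $y$ begins with $z$, and that
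\begin{equation}\label{local}
\text{every factor of $y$ of length at most $N$ is a factor of $x$.}
\end{equation}

Let $0=i_0<i_1<\dots<i_s=mp$ be all the positions in $[0,mp]$ at which $z$ occurs in $y$. By \eqref{local}, every factor of $y$ of length $R$ contains $z$, so $i_{j+1}-i_j\le R$. Define
\[
w_j=u\,y[i_j,\infty)\qquad(0\le j\le s).
\]
Every $w_j$ has the prefix $uz$ and the suffix $x$, and $w_s=w$.

\smallskip
\emph{Claim: every factor $f$ of $w_j$ with $1\le|f|\le N$ has $\exp(f)<\beta$.}

If $f$ lies within the prefix $uz$, it is a factor of $w$. If it lies within $y[i_j,\infty)$, it is a factor of $x$ by \eqref{local}. In both cases the claim holds. Otherwise $f=f_1f_2$, where $f_1$ is a suffix of $u$ and $f_2$ is a prefix of $y[i_j,\infty)$ longer than $z$. Then $f_2$ is a factor of $x$ by \eqref{local}, and \eqref{trim} gives
\[
\exp(f)\le\frac{|f|}{|f_2|}\exp(f_2)\le\Bigl(1+\frac{|u|}{|z|}\Bigr)E(x)<\beta.
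\]
This proves the claim. The third case cannot occur when $|f|=\ell\le|z|$. Thus every $w_j$ also has the same factors of length $\ell$ as $x$.

\smallskip
Now $E(w_0)\ge\alpha$, because $w_0$ contains $r^m$, whereas $E(w_s)<\alpha$. Choose $j$ with
\[
E(w_j)\ge\alpha>E(w_{j+1}),
\]
and put $w'=w_{j+1}$. This word is admissible and has the required prefix.

The word $w_j$ has a factor $f$ with $\exp(f)>\gamma$, and $|f|>N$ by the claim. Delete the first $|u|+R$ letters of $f$. What remains is a factor of $y[i_j+R,\infty)$, and hence of $w'$. By \eqref{trim},
\[
E(w')\ge\Bigl(1-\frac{|u|+R}{N}\Bigr)\gamma>\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}]
Let $Y$ be the closure of the set of admissible words. It is a nonempty compact metric space. Every word in $Y$ is $\alpha$-free, and its factors of length $\ell$ occur in $x$.

The space $Y$ has no isolated point. Such a point would be an admissible word $w$, but Lemma~\ref{step} with $\beta=E(w)$ gives other admissible words arbitrarily close to $w$.

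For $j\ge1$, let $U_j$ be the set of words $w\in Y$ that contain every factor of $x$ of length $\ell$ and satisfy $E(w)>\alpha-1/j$. These properties are witnessed by a finite prefix, so $U_j$ is open in $Y$. It is dense by Lemma~\ref{step}. By Baire's theorem, $\bigcap_jU_j$ is a dense $G_\delta$ subset of a nonempty compact metric space without isolated points. It therefore has the cardinality of the continuum. All its elements have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (F1) and (F2), there is a uniformly recurrent word $x$ over $k$ letters with $E(x)=\RT(k)$. It uses all $k$ letters, since $\RT(k)<\RT(k-1)$, where $\RT(1)=\infty$. This settles $\alpha=\RT(k)$. For larger $\alpha$, apply Theorem~\ref{relative} with $\ell=1$.
\end{proof}

The same proof applies under any finite set of local constraints.

\begin{corollary}
Let $\mathcal F$ be a finite set of nonempty words over $A$. The finite critical exponents of the infinite words over $A$ with no factor in $\mathcal F$ form either the empty set or a closed half-line $[\rho,\infty)$.
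\end{corollary}

\begin{proof}
Suppose the set is nonempty. By (F1) and (F2), it has a minimum, attained by a uniformly recurrent word. Apply Theorem~\ref{relative} with $\ell$ at least the length of every word in $\mathcal F$.
\end{proof}

\section{Morphisms from exponential growth}

The aim of this section is the following coding result.

\begin{proposition}\label{coding}
Let $\rho$ be exponential for $A$, and let $B$ be any alphabet. There is a uniform morphism $g:B^*\to A^*$, of some length $\Lambda\ge2$, with the following property. If $t$ is an infinite word over $B$ and $f$ is a factor of $g(t)$ with $\exp(f)>\rho$, then $t$ has a factor $f'$ with a period $P<|f'|$ such that
\[
\per(f)=P\Lambda\qquad\text{and}\qquad |f|\le(|f'|+1)\Lambda.
\]
\end{proposition}

We first construct blocks that can be concatenated and have no long factors in common.

\begin{lemma}\label{blocks}
Let $\rho$ be exponential for $A$, let $M\ge2$, and let $0<\varepsilon\le1-1/\rho$. For every sufficiently large $N$, there are words $c_0,\dots,c_{M-1}$ over $A$, with $N<|c_i|\le2N$, such that:
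\begin{enumerate}
\item[(a)] $E(c_ic_j)\le\rho$ whenever $i\ne j$;
\item[(b)] each word of length $\lceil2\varepsilon N\rceil$ has at most one occurrence in total in $c_0,\dots,c_{M-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL$ consist of the empty word and the finite words $f$ over $A$ with $E(f)\le\rho$. Put $\cL_n=\cL\cap A^n$ and $h=\lim\frac1n\log_2|\cL_n|>0$. Let $X\subseteq A^{\mathbb Z}$ be the set of two-sided words with all factors in $\cL$, and let $T$ be the left shift.

The topological entropy of $X$ is $h$. Indeed, it is at most $h$. Conversely, let $p_X(n)$ count the factors of $X$ of length $n$. By compactness there is $D=D(n)$ such that every word of length $n$ that extends within $\cL$ by $D$ letters on both sides is a factor of $X$. Thus $|\cL_{jn+2D}|\le|A|^{2D}p_X(n)^j$ for all $j$, which gives $p_X(n)\ge2^{hn}$.

We use standard results of ergodic theory (see \cite{Pet,Wal}). Every nonempty subshift has an ergodic invariant probability measure whose entropy is the topological entropy. Let $\mu$ be such a measure on $X$, and write $\mu(u)=\mu\{\omega:\omega[0,|u|)=u\}$. The Shannon--McMillan--Breiman theorem, applied to $T$ and $T^{-1}$, says that for almost every $\omega$,
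\begin{equation}\label{smb}
-\tfrac1n\log_2\mu(\omega[0,n))\to h,\qquad -\tfrac1n\log_2\mu(\omega[-n,0))\to h.
\end{equation}

\medskip
\emph{Step 1: few pairs contain a long repeat.}
Put $\delta=\varepsilon h/7$, and choose $C\ge1$ with $|\cL_n|\le C2^{(h+\delta)n}$ for all $n\ge0$. Call $(u,v)\in\cL_n\times\cL_n$ \emph{bad} if some word of length $\lceil\varepsilon n\rceil$ occurs at two different positions of $uv$. The two occurrences may overlap.

A bad pair can be reconstructed, from left to right, from these two positions and the letters outside the second occurrence. After cutting between $u$ and $v$, those letters form at most three words of $\cL$, of total length at most $(2-\varepsilon)n$. So the number $b_n$ of bad pairs satisfies
\begin{equation}\label{bad}
b_n\le4n^2C^3\,2^{(h+\delta)(2-\varepsilon)n}\le4n^2C^3\,2^{(2h-5\delta)n}.
\end{equation}

\medskip
\emph{Step 2: choosing a junction word.}
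For a word $z$ with $\mu(z)>0$, let $\mu_z$ be $\mu$ conditioned on $\omega[0,|z|)=z$. For $m\ge1$, define a probability measure on $X\times X$ by
\[
\nu_m=\sum_{|z|=m,\ \mu(z)>0}\mu(z)\,\mu_z\otimes\mu_z.
\]
Both its marginals are $\mu$. Call $(\omega,\omega')$ \emph{$m$-compatible} if $(\omega[-n,0),\omega'[0,n))$ is not bad for any $n\ge m$.

Let $G_m$ be the event that $\mu(\omega'[0,m))\ge2^{-(h+\delta)m}$ and that, for all $n\ge m$,
\[
\mu(\omega[-n,m))\le2^{-(h-\delta)(n+m)},\qquad \mu(\omega'[0,n))\le2^{-(h-\delta)n}.
\]
Both $T^m\omega$ and $\omega'$ have law $\mu$, so \eqref{smb} gives $\nu_m(G_m)\to1$.

Fix $u,v\in\cL_n$ with $n\ge m$, and put $z=v[0,m)$. Suppose the event $\{\omega[-n,0)=u,\ \omega'[0,n)=v\}$ meets $G_m$ in a set of positive measure. Then its probability is
\[
\frac{\mu(uz)\,\mu(v)}{\mu(z)}\le2^{-(h-\delta)(2n+m)+(h+\delta)m}\le2^{-(2h-4\delta)n}.
\]
By \eqref{bad}, the $\nu_m$-probability of not being $m$-compatible is at most
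\[
1-\nu_m(G_m)+\sum_{n\ge m}4n^2C^3\,2^{-\delta n},
\]
which tends to $0$. We can therefore fix $m$ and a word $z$ of length $m$, with $\mu(z)>0$, such that
\begin{equation}\label{junction}
(\mu_z\otimes\mu_z)\{\text{pairs that are not $m$-compatible}\}<\frac1{2M^2}.
\end{equation}

\medskip
\emph{Step 3: sampling the blocks.}
Let $Z=\{\omega:\omega[0,m)=z\}$, and let $N\ge m$ be large. Take $\omega$ with law $\mu$ and, independently, $L$ uniform in $\{N+1,\dots,2N\}$. Then condition on the event that $\omega\in Z$ and $T^L\omega\in Z$.

By the mean ergodic theorem, both functions
\[
F_N^{\pm}=\frac1N\sum_{n=N+1}^{2N}\mathbf 1_Z\circ T^{\pm n}
\]
converge in $L^1(\mu)$ to the constant $\mu(z)$. The conditioning event has probability $q_N=\int_ZF_N^+\,d\mu$, which tends to $\mu(z)^2>0$. After conditioning, $\omega$ and $T^L\omega$ have respective densities $\mathbf 1_ZF_N^+/q_N$ and $\mathbf 1_ZF_N^-/q_N$ with respect to $\mu$. These densities are bounded by $1/q_N$, and both laws converge to $\mu_z$ in total variation.

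Take $M$ independent samples $(\omega^i,L_i)$, $0\le i<M$, from the conditioned distribution. For $i\ne j$, consider the two requirements
\begin{equation}\label{require}
(T^{L_i}\omega^i,\omega^j)\text{ is $m$-compatible},\qquad
(\omega^i[0,2N),\omega^j[0,2N))\text{ is not bad}.
\end{equation}
By \eqref{junction}, the first fails with probability less than $1/(2M^2)$ for large $N$.

Under $\mu\otimes\mu$, the probability that $(\omega[0,n),\omega'[0,n))$ is bad is at most $o(1)+b_n2^{-2(h-\delta)n}$, by \eqref{smb}. This tends to $0$ by \eqref{bad}. Since our densities stay bounded, the second requirement also fails with probability less than $1/(2M^2)$ for large $N$.

Hence some outcome satisfies \eqref{require} for all $i\ne j$. Fix one, and put $c_i=\omega^i[0,L_i)$.

\medskip
\emph{Step 4: verification.}
The second requirement in \eqref{require} gives (b). For (a), note that $c_j$ begins with $z$, and that both $c_j$ and $c_iz=\omega^i[0,L_i+m)$ belong to $\cL$. So we need only consider a factor $f$ of $c_ic_j$ that starts in $c_i$ and extends beyond the prefix $c_iz$. Then $n=|f|>m$, and $f$ is a factor of
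\[
(T^{L_i}\omega^i)[-n,0)\ \omega^j[0,n).
\]
The prefix of $f$ of length $n-\per(f)$ is also a suffix of $f$. By $m$-compatibility, $n-\per(f)<\varepsilon n$. Thus $\exp(f)<1/(1-\varepsilon)\le\rho$.
\end{proof}

The blocks may have different lengths. We obtain a uniform morphism by using each block exactly once in the image of each letter.

\begin{proof}[Proof of Proposition~\ref{coding}]
Let $B=\{1,\dots,q\}$. Choose a prime $M>\max\{3,\,q,\,3q/(\rho-1)\}$, and put $\varepsilon=(1-1/\rho)/7$. Apply Lemma~\ref{blocks} with $N$ so large that $d=\lceil2\varepsilon N\rceil$ satisfies
\[
3d\le(1-1/\rho)N<N.
\]
Index the blocks by $\mathbb Z/M\mathbb Z$, and define
\[
g(s)=c_0\,c_s\,c_{2s}\cdots c_{(M-1)s}\qquad(s\in B).
\]
This morphism is uniform, of length $\Lambda=\sum_i|c_i|>3N$.

For $t=t_0t_1\cdots$ we have $g(t)=c_{v_0}c_{v_1}\cdots$, where $v_a=a\,t_{\lfloor a/M\rfloor}\bmod M$. The sequence $v$ has two properties.
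\begin{enumerate}
\item[(i)] \emph{If $v_a=v_b$ and $a<b$, then $b-a\ge M/q>1$.}

We may assume $b-a<M$. The blocks in the image of one letter have distinct indices, so $a=nM-i$ and $b=nM+j$ with $1\le i<M$ and $0\le j<M$. Then $it_{n-1}+jt_n$ is a positive multiple of $M$, whence $(i+j)q\ge M$.

\item[(ii)] \emph{If $v_a=v_b$ and $v_{a+1}=v_{b+1}$, then $t_{\lfloor a/M\rfloor}=t_{\lfloor b/M\rfloor}$ and $a\equiv b\pmod M$.}

Indeed, $v_{a+1}-v_a\equiv t_{\lfloor a/M\rfloor}\pmod M$ for every $a$, including $a\equiv-1$. This residue is invertible, so $v_a$ then determines $a\bmod M$.
\end{enumerate}

Let $I_a$ be the interval of positions of $g(t)$ occupied by its $a$th block $c_{v_a}$. Fix an occurrence of a factor $f$ with $\exp(f)>\rho$. Put $p=\per(f)$ and $e=|f|-p$, and let $J$ be the interval of the first $e$ positions of this occurrence. The letters at positions $j$ and $j+p$ agree for all $j\in J$.

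By (a) and (i), $f$ does not lie within two consecutive blocks. Hence $|f|>N$, and $e>(1-1/\rho)|f|>3d$. Property (b) gives the following rule:
\begin{quote}
$(*)$\quad If $K\subseteq J$ is an interval of $d$ positions with $K\subseteq I_a$ and $K+p\subseteq I_b$, then $v_a=v_b$ and $I_a+p=I_b$.
\end{quote}

Take a subinterval of $J$ with $3d$ positions. It is cut by at most one block boundary, and so is its translate by $p$. These cuts divide it into at most three pieces, one of which has at least $d$ positions. Applying $(*)$, we obtain $Q\ge1$ and an index $a$ with $|I_a\cap J|\ge d$ such that
\begin{equation}\label{match}
v_a=v_{a+Q},\qquad I_a+p=I_{a+Q}.
\end{equation}
Suppose a neighbouring interval $I_{a\pm1}$ also has at least $d$ positions in $J$. Its $d$ positions nearest to $I_a$ lie in $J$, and their translates by $p$ lie in $I_{a+Q\pm1}$. By $(*)$, \eqref{match} holds for $a\pm1$ as well.

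By induction, \eqref{match} holds for all $a$ with $|I_a\cap J|\ge d$. These indices form an interval $a_0\le a\le a_1$, and
\begin{equation}\label{excess}
e<2d+\sum_{a=a_0}^{a_1}|I_a|.
\end{equation}
If $a_0=a_1$, then $e<3N$, while $p>QN\ge MN/q$ by (i). This gives $\exp(f)<1+3q/M<\rho$, a contradiction.

Thus $a_0<a_1$. Apply (ii) to the pairs $(a,a+Q)$ with $a_0\le a<a_1$. We find that $Q=PM$ for an integer $P\ge1$, and that
\[
t_j=t_{j+P}\qquad\text{for }\lfloor a_0/M\rfloor\le j\le\lfloor(a_1-1)/M\rfloor.
\]
Let $e'\ge1$ be the number of these $j$. Then $t$ has a factor $f'$ of length $P+e'$ with period $P$.

The intervals $I_{a_0}$ and $I_{a_0+Q}$ occupy the same place in the images of two equal letters of $t$ at distance $P$. Hence $p=P\Lambda$. The intervals $I_{a_0},\dots,I_{a_1-1}$ lie in the images of $e'$ letters, so \eqref{excess} gives $e<2d+e'\Lambda+2N<(e'+1)\Lambda$. Therefore $|f|=p+e\le(|f'|+1)\Lambda$.
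\end{proof}

\section{Uniformly recurrent words}

Fix a real $\alpha>1$. Call a word \emph{safe} if
\[
|f|+2\le\alpha p
\]
for every factor $f$ and every period $p<|f|$ of $f$. It suffices to check least periods. Safe words are $\alpha$-free. The additive margin will absorb the error term in Proposition~\ref{coding}.

\begin{lemma}\label{safe}
Over some alphabet there is a safe uniformly recurrent word $t$ with $E(t)=\alpha$.
\end{lemma}

\begin{proof}
Put $\sigma=(\alpha+2)/3>1$. If $1<\exp(f)\le\sigma$ and $p=\per(f)$, then
\begin{equation}\label{small}
|f|+2\le p+3(|f|-p)\le(3\sigma-2)p=\alpha p.
\end{equation}
Since $\RT(k)\to1$, some infinite word has critical exponent at most $\sigma$. Attaching an arbitrary bit to each position of this word does not increase any exponent. So there is an alphabet $D$ for which $\sigma$ is exponential. By \eqref{small}, there is also a safe infinite word $w$ over $D$.

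Call a morphism \emph{safe} if it is uniform and maps safe infinite words to safe words. We need two kinds of safe morphisms.

\medskip
\emph{(A) For every alphabet $B$, there is a safe morphism $g:B^*\to D^*$.}

Take $g$ from Proposition~\ref{coding} with $\rho=\sigma$. Let $t$ be safe, and let $f$ be a factor of $g(t)$. If $1<\exp(f)\le\sigma$, use \eqref{small}. If $\exp(f)>\sigma$, the proposition gives
\[
|f|+2\le(|f'|+2)\Lambda\le\alpha P\Lambda=\alpha\per(f).
\]

\medskip
\emph{(B) For every $\beta<\alpha$, there are an alphabet $B$ and a safe morphism $\pi:D^*\to B^*$ with $E(\pi(s))>\beta$ for all $s\in D$.}

Choose integers $a>b\ge1$ with $a/b>\beta$ and $a+2\le\alpha b$. For instance, take $b$ large and $a=\lfloor\alpha b\rfloor-2$. Choose an integer $K$ with $a+2\le(\alpha-1)K$. Let $B$ consist of distinct symbols $s_1,\dots,s_b$ and \emph{markers} $\#_{s,1},\dots,\#_{s,K}$, for each $s\in D$. Let $u_s$ be the prefix of length $a$ of the periodic word $s_1\cdots s_b\,s_1\cdots s_b\cdots$, and put
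\[
\pi(s)=u_s\,\#_{s,1}\cdots\#_{s,K}.
\]
This morphism is uniform of length $n=a+K$, and $\exp(u_s)=a/b>\beta$.

Let $t$ be safe, and consider an occurrence in $\pi(t)$ of a factor $f$ with a period $p<|f|$. The prefix $y$ of $f$ of length $|f|-p$ is also a suffix of $f$.

Suppose $y$ contains a marker. A marker determines its position modulo $n$, so $p=Pn$ for an integer $P$. Let the first copy of $y$ meet the images of $e'$ consecutive letters of $t$. Every symbol of $\pi(s)$ determines $s$, so $t$ has a factor of length $P+e'$ with period $P$. Hence
\[
|f|+2\le(P+e'+2)n\le\alpha Pn=\alpha p.
\]

Suppose $y$ contains no marker. Then each of its two copies lies within one of the segments $u_s$. If both lie in the same segment, then $p\ge b$ and $|f|+2\le a+2\le\alpha p$. If they lie in different segments, then $p>K$ and $|f|+2\le p+a+2\le\alpha p$. This proves (B).

\medskip
Composing the morphisms in (B) and (A), and using (F3), we obtain for each $j\ge1$ a safe morphism $\theta_j:D^*\to D^*$ with $E(\theta_j(s))>\alpha-1/j$ for all $s\in D$. The composition $\Theta_j=\theta_1\circ\dots\circ\theta_j$ is safe, and $E(\Theta_j(s))>\alpha-1/j$ by (F3). Let $\Lambda_j$ be its length.

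For $n\ge j$, the safe word $\Theta_n(w)$ is a concatenation of words $\Theta_j(s)$. Thus each of its factors of length $2\Lambda_j$ contains a factor of exponent greater than $\alpha-1/j$.

A limit point $t'$ of the sequence $\Theta_n(w)$ is therefore safe and has this last property for every $j$. By (F2), choose a uniformly recurrent word $t$ all of whose factors occur in $t'$. Then $t$ is safe, and $E(t)>\alpha-1/j$ for every $j$. Hence $E(t)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ur}]
Take $t$ from Lemma~\ref{safe}, and let $g$ be the morphism of Proposition~\ref{coding} from the alphabet of $t$ to $A$. By (F3), $g(t)$ is uniformly recurrent and $E(g(t))\ge\alpha$. Each factor $f$ of $g(t)$ satisfies either $\exp(f)\le\rho<\alpha$ or, since $t$ is safe,
\[
\exp(f)\le\frac{|f'|+1}{P}<\alpha.
\]
So $g(t)$ is $\alpha$-free and has critical exponent $\alpha$.
\end{proof}

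\begin{proof}[Proof of Corollary~\ref{spectrum}]
For every $k$, the value $\RT(k)$ occurs by (F1) and (F2), and no smaller value occurs.

The number $\RT(k)$ is known to be exponential for a $k$-letter alphabet when $k=3,4$ (Ochem \cite{Och}), when $5\le k\le10$ (Kolpakov and Rao \cite{KR}), when $k$ is odd and $7\le k\le101$ (Tunev and Shur \cite{TS}), and when $k\ge27$ (Currie, Mol and Rampersad \cite{CMR}). Theorem~\ref{ur} now gives the assertion for $k\ge3$.

Let $k=2$, and let $\tau$ be the Thue--Morse morphism $0\mapsto01$, $1\mapsto10$. Karhum\"aki and Shallit \cite{KaS} proved that $7/3$ is exponential for $\{0,1\}$. So every $\alpha>7/3$ occurs, by Theorem~\ref{ur}.

They also proved that every finite $7/3$-free binary word has the form $u\,\tau(y)\,v$, with $|u|,|v|\le2$ and $y$ again $7/3$-free. By iteration, an infinite $7/3$-free binary word contains $\tau^n(0)$ for every $n$. If it is uniformly recurrent, it therefore has exactly the factors of the Thue--Morse word, and its critical exponent is $2$. Thus no value in $(2,7/3)$ occurs.

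Finally, Shallit \cite{Sha} constructed an infinite binary word with critical exponent at most $7/3$ and only finitely many distinct square factors. By (F2), some uniformly recurrent word has the same two properties. The Thue--Morse word contains arbitrarily long squares, so by the preceding paragraph this word is not $7/3$-free. Its critical exponent is therefore $7/3$.
\end{proof}

For the eight even values $12\le k\le26$, Corollary~\ref{spectrum} applied to $k-1$ letters gives uniformly recurrent words for all $\alpha\ge\RT(k-1)$. For these $k$ and $\RT(k)<\alpha<\RT(k-1)$, Theorem~\ref{main} gives a word with critical exponent $\alpha$, but we have not proved that it can be chosen uniformly recurrent. By Theorem~\ref{ur}, this would follow from Ochem's conjecture \cite{Och} that $\RT(k)$ is exponential for every $k\ge3$.

\end{document}
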